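\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathtools,enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\setlist[enumerate]{label=(\roman*)}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
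\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\tol}{\mathrm{TOL}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eul}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\BDF}{\textsf{BDF}}

\title[Sharp tolerances for iterative decoupling]{Sharp tolerances and defect feedback for higher-order iterative decoupling in poroelasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study fixed-stress iterations for poroelasticity, combined with backward differentiation formulae of order $k\le 6$ and stopped at a tolerance $\tol$. For step size $\tau$, we bound the error by $\tau^k+\tol/\tau$, without exponential growth in time, and prove a matching lower bound. For every smooth solution of Biot's equations whose mean pressure varies in time, the order $k$ is attained if and only if $\tol=O(\tau^{k+1})$. We then remove the factor $1/\tau$. Adding the extrapolation of the two preceding iteration defects to the flow equation needs no further solve and gives the optimal bound $\tau^k+\tol$. With a higher-order extrapolation and a temporal filter, the order $k$ is even reached for a tolerance that does not depend on the step size.
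\end{abstract}

\maketitle

\section{Introduction}

Biot's model of poroelasticity~\cite{Bio41} couples an elliptic equation for the deformation of a porous solid with a parabolic equation for the pressure of the fluid inside it; see~\cite{Sho00} for its well-posedness. An implicit time step for this system requires the solution of a large coupled problem. Decoupling methods replace it by separate problems for the mechanics and the flow.

\emph{Non-iterative methods} treat the coupling explicitly. Semi-explicit schemes based on the backward differentiation formulae (\BDF-$k$) converge under a weak coupling condition, as shown in~\cite{AltMU26} for $k\le3$ and in~\cite{AkrCY26} for $k\le 6$. The latter article also treats the fully coupled schemes.

\emph{Iterative methods} alternate between the two subproblems until a tolerance $\tol$ is met. The best known one is the fixed-stress split~\cite{KimTJ11,MikW13,StoBNR19}. Its combination with \BDF-$k$ is due to Altmann, Mujahid, and Unger~\cite{AltMU24}, who later also studied Runge--Kutta variants~\cite{AltMU26b}. Up to starting errors, their main result~\cite[Th.~3.2]{AltMU24} states for $k\le5$ and step size $\tau$ that
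\begin{equation}\label{eq:old}
 \text{error}\ \lesssim\ \eul^{Ct}\,\big(\tau^k+\tau^{-3/2}\,\tol\big).
\end{equation}
They therefore propose $\tol\approx\tau^{k+3/2}$, and they interpret their experiments for $k=1,2$ as confirming this exponent.

In this article, we determine the exact dependence of the error on the tolerance, and we show how to improve it. The results hold for all zero-stable \BDF{} methods, i.e., for $k\le6$, and for any coupling strength.
\begin{enumerate}
\item For the scheme of~\cite{AltMU24}, the error is $O(\tau^k+\tol/\tau)$ without an exponential factor (Theorem~\ref{th:convergence}). This is the accumulation that one would expect from local errors of size $\tol$. We prove that it really takes place, on every Lipschitz domain and for every smooth solution whose mean pressure is not constant in time (Theorem~\ref{th:lower}). The exact threshold for order $k$ is thus $\tol=O(\tau^{k+1})$.
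\item The accumulation can be avoided. Let $r^n$ be the defect that the stopped iteration leaves in the flow equation. If $2r^{n-1}-r^{n-2}$ is added to this equation in step $n$, then the error is $O(\tau^k+\tol)$, uniformly in time (Theorem~\ref{th:convergence}). This is optimal, since a single step already produces an error of size $\tol$.
\item With an extrapolation of higher order, the remaining splitting error can be filtered out. This yields the order $k$ for a \emph{fixed} tolerance (Theorem~\ref{th:filter} and Corollary~\ref{cor:fixed}).
\end{enumerate}

Several of the ideas have precursors. Incomplete iterations for parabolic problems were analyzed in~\cite{DouDE79,BraPST89}, where accurate initial guesses keep the algebraic error small. Our upper bounds allow arbitrary initial guesses. Carrying a defect over to the next step is the principle of compensated summation~\cite{Kah65} and of the volume correction in reservoir simulation~\cite{AcsDF85}. Higher-order feedback followed by a low-pass filter is the principle of sigma--delta quantization~\cite{DauD03}. Here, these ideas are combined with the smoothing property of \BDF{} methods~\cite{Tho06,Yan05}, which replaces the multiplier technique used in~\cite{AltMU24}.

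Section~\ref{sec:prelim} contains the setting and the smoothing estimates. The scheme and the main convergence result are presented in Section~\ref{sec:iterative}. The lower bounds follow in Section~\ref{sec:lower} and the filtered scheme in Section~\ref{sec:filter}.

\subsection*{Notation}
We write $a\lesssim b$ if $a\le Cb$ with a constant that is independent of $\tau$, $\tol$, and the time and iteration indices. Constants denoted by $C_k$ depend on $k$ only. For a sequence $(y^n)$, we set $\delta y^n\coloneqq y^n-y^{n-1}$.

\section{Preliminaries and Problem Formulation}\label{sec:prelim}

Let $\Omega$ be a bounded, connected Lipschitz domain in $\R^2$ or $\R^3$. Biot's equations for the displacement $u$ and the pressure $p$ on $(0,T]\times\Omega$ read
\begin{equation}\label{eq:biot}
 -\nabla\cdot\sigma(u)+\alpha\nabla p=f,\qquad
 \partial_t\big(\alpha\nabla\cdot u+\tfrac1Mp\big)-\nabla\cdot(\kappa\nabla p)=g .
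\end{equation}
Here $\sigma(u)=\mu(\nabla u+(\nabla u)^{\mathsf T})+\lambda(\nabla\cdot u)\,\id$, the coefficients are positive constants, and both unknowns vanish on $\partial\Omega$.

\subsection{Abstract formulation as elliptic--parabolic problem}

Let $\cQ\coloneqq H_0^1(\Omega)$, let $\cV$ be the space of vector fields with components in $\cQ$, and let $\cH\coloneqq L^2(\Omega)\simeq\cH^*$ with inner product $(\cdot,\cdot)$ and norm $\|\cdot\|$. We consider symmetric, continuous, and elliptic bilinear forms $a$ on $\cV$, $b$ on $\cQ$, and $c$ on $\cH$, with ellipticity constants $c_a,c_b,c_c$. Moreover, $d$ is a bilinear form on $\cV\times\cH$ with continuity constant $C_d$. The coupling strength is $\omega\coloneqq C_d^2/(c_ac_c)$. With the associated operators $\cA,\cB,\cC,\cD$, the problem is
\begin{equation}\label{eq:ellpar}
 \cA u-\cD^*p=f\quad\text{in }\cV^*,\qquad
 \dot w+\cB p=g\quad\text{in }\cQ^*,\qquad w\coloneqq\cD u+\cC p .
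\end{equation}
System~\eqref{eq:biot} corresponds to
\begin{equation}\label{eq:forms}
\begin{aligned}
 a(u,v)&=\int_\Omega\sigma(u):\nabla v\dd x, & b(p,q)&=\kappa\,(\nabla p,\nabla q),\\
 c(p,q)&=\tfrac1M\,(p,q), & d(u,q)&=\alpha\,(\nabla\cdot u,q).
\end{aligned}
\end{equation}
Only Section~\ref{sec:lower} uses this particular choice. On $\cH$, we define the self-adjoint operators
\[
 \cS\coloneqq\cD\cA^{-1}\cD^*,\qquad \cM\coloneqq\cC+\cS,
\]
where $0\le\cS\le C_d^2/c_a$. We write $\|q\|_\cM^2\coloneqq(\cM q,q)$ and $\|v\|_a^2\coloneqq a(v,v)$, and likewise for $b$ and $c$. The dual norm of $\|\cdot\|_b$ is $\|\cdot\|_{b,*}$.

\begin{assumption}\label{ass:reg}
It holds that $f\in C([0,T],\cV^*)$, $g\in H^k(0,T;\cQ^*)$, and $p\in H^k(0,T;\cQ)$.
\end{assumption}

By~\eqref{eq:ellpar}, this implies $w\in H^{k+1}(0,T;\cQ^*)$. The assumption is satisfied in the setting of~\cite{AltMU24}, where $f$ and $g$ are smooth and $p\in C^k([0,T],\cH)$. To see this, apply the energy estimate for $\cM\dot p+\cB p=g-\cD\cA^{-1}\dot f$ to the $k$-th difference quotients of $p$.

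\subsection{BDF operators and discrete smoothing}

Let $1\le k\le6$, $\tau=T/N$, and $t^n=n\tau$. The \BDF-$k$ operator is
\[
 \Xi_k(y^n)\coloneqq\frac1\tau\sum_{\ell=0}^k\xi_\ell\,y^{n-\ell},\qquad
 \xi(\zeta)=\sum_{\ell=0}^k\xi_\ell\,\zeta^\ell\coloneqq\sum_{\ell=1}^k\frac{(1-\zeta)^\ell}{\ell}.
\]
Note that $\xi(1)=0$, $\xi'(1)=-1$, and $\xi_0\ge1$. We use the classical fact that these methods are strongly zero-stable and $A(\alpha)$-stable with a positive angle; see \cite[Ch.~III.3]{HaiNW93} and \cite[Ch.~V.2]{HaiW96}. It implies
\begin{equation}\label{eq:A0}
 \xi(\zeta)\notin(-\infty,0]\qquad\text{for all }|\zeta|\le1,\ \zeta\ne1 .
\end{equation}
By Taylor expansion about $t^n$, the truncation error $\varepsilon^n\coloneqq\Xi_k(w(t^n))-\dot w(t^n)$ satisfies
\begin{equation}\label{eq:trunc}
 \tau\,\|\varepsilon^n\|_{b,*}^2\le C_k\,\tau^{2k}\int_{t^{n-k}}^{t^n}\|w^{(k+1)}(t)\|_{b,*}^2\dd t .
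\end{equation}

For $x\in[0,1]$, we define $G_n(x)$ by
\[
 \sum_{n\ge0}G_n(x)\,\zeta^n=\frac1{\Phi(\zeta,x)},\qquad
 \Phi(\zeta,x)\coloneqq x\,\frac{\xi(\zeta)}{\xi_0}+1-x,
\]
and $G_n\coloneqq0$ for $n<0$. Estimates of the following type are known, cf.~\cite{Tho06,Yan05}. We include the short proof.

\begin{lemma}\label{lem:kernel}
There is a $\beta>0$, depending only on $k$, such that
\[
 |\delta^jG_n(x)|\le C_k\big((1-x)^j\,\eul^{-\beta n(1-x)}+\eul^{-\beta n}\big)
\]
for all $j\in\{0,1,2\}$, $n\ge0$, and $x\in[0,1]$. In particular,
\begin{equation}\label{eq:kernel}
 |G_n(x)|\le C_k\,\eul^{-\beta n(1-x)},\qquad
 |\delta^jG_n(x)|\le\frac{C_k}{(n+1)^{j}},\qquad
 \sum_{n\ge0}|\delta G_n(x)|\le C_k .
\end{equation}
\end{lemma}

\begin{proof}
The number $\delta^jG_n(x)$ is the $n$-th Taylor coefficient of $(1-\zeta)^j/\Phi(\zeta,x)$. By~\eqref{eq:A0}, we can choose $R>1$ such that $1$ is the only zero of $\xi$ in $|\zeta|\le R$. By Rouch\'e's theorem, there is an $x_0<1$ such that, for $x\in[x_0,1]$, the function $\Phi(\cdot,x)$ is uniformly bounded away from zero on $|\zeta|=R$ and has exactly one zero $z=z(x)$ in $|\zeta|<R$. The implicit function theorem shows that $z$ is real and $z=1+\xi_0(1-x)+O((1-x)^2)$. After enlarging $x_0$, we thus have
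\[
 \eul^{(1-x)/2}\le z\le1+C_k(1-x),\qquad|\partial_\zeta\Phi(z,x)|\ge\tfrac1{2\xi_0}.
\]
For $x\in[x_0,1]$, the claim now follows from the residue formula
\[
 \delta^jG_n(x)=\frac1{2\pi\mathrm i}\oint_{|\zeta|=R}\frac{(1-\zeta)^j}{\zeta^{n+1}\,\Phi(\zeta,x)}\dd\zeta-\frac{(1-z)^j}{z^{n+1}\,\partial_\zeta\Phi(z,x)} .
\]
For $x\in[0,x_0]$ and $|\zeta|\le1$, property~\eqref{eq:A0} gives $\Phi(\zeta,x)\ne0$. By compactness, $|\Phi|$ is bounded from below on $\{|\zeta|\le R'\}\times[0,x_0]$ for some $R'>1$, and Cauchy's estimate completes the proof.
\end{proof}

\subsection{Weighted inner product spaces}

We set $\theta\coloneqq\tau/\xi_0$ and equip $\cQ$ with the inner product
\[
 (p,q)_\tau\coloneqq(\cM p,q)+\theta\,b(p,q).
\]
Its norm is $\|\cdot\|_\tau$, the dual norm is $\|\cdot\|_{\tau,*}$, and the Riesz map is $\cN\coloneqq\cM+\theta\cB$. The operator $\cX\coloneqq\cN^{-1}\cM$ is compact and self-adjoint on $(\cQ,(\cdot,\cdot)_\tau)$, with
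\begin{equation}\label{eq:X}
 ((\id-\cX)q,q)_\tau=\theta\,\|q\|_b^2 .
\end{equation}
Hence, its spectrum lies in $[0,1-\tau/T_*]$, where
\[
 T_*\coloneqq\tau+\xi_0\sup_{0\ne q\in\cQ}\frac{\|q\|_\cM^2}{\|q\|_b^2}
\]
is the time scale of consolidation.

\section{Iterative Decoupling and BDF Time Integration}\label{sec:iterative}

Let starting values $(u^\ell,p^\ell)\in\cV\times\cH$ with $\cA u^\ell-\cD^*p^\ell=f(t^\ell)$ be given for $0\le\ell<k$. Fix a stabilization parameter $L\ge0$ and an integer $m\ge0$, which we call the \emph{feedback order}. In step $n\ge k$, we start from an initial guess $(u^{n,0},p^{n,0})\in\cV\times\cH$ and solve, for $i=1,2,\dots$,
\begin{subequations}\label{eq:scheme}
\begin{align}
 \cD\,\Xi_k(u^{n,i-1})+\cC\,\Xi_k(p^{n,i})+\cB p^{n,i}+\tfrac L\theta\,\Delta_p^{n,i}&=g(t^n)+\tfrac1\theta\,\hat r^n,\label{eq:scheme:a}\\
 \cA u^{n,i}-\cD^*p^{n,i}&=f(t^n).\label{eq:scheme:b}
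\end{align}
\end{subequations}
For $y\in\{u,p\}$, we use here $\Delta_y^{n,i}\coloneqq y^{n,i}-y^{n,i-1}$ and $\Xi_k(y^{n,i})\coloneqq\frac1\tau(\xi_0y^{n,i}+\sum_{\ell=1}^k\xi_\ell y^{n-\ell})$. The termination criterion is that of~\cite{AltMU24}: $J_n$ is the first index $i$ with
\begin{equation}\label{eq:stop}
 \tfrac{c_a}2\,\|\Delta_u^{n,i}\|_\cV^2+\big(c_c+\tfrac L2\big)\|\Delta_p^{n,i}\|^2+\theta c_b\,\|\Delta_p^{n,i}\|_\cQ^2\le\tol^2,
\end{equation}
where the left-hand side is infinite if $\Delta_p^{n,i}\notin\cQ$. We then set $y^n\coloneqq y^{n,J_n}$. It remains to specify $\hat r^n$. We define the \emph{iteration defects}
\[
 r^{n,i}\coloneqq L\Delta_p^{n,i}-\cD\Delta_u^{n,i},\qquad r^n\coloneqq r^{n,J_n},
\]
with $r^n\coloneqq0$ for $n<k$, and their extrapolation
\[
 \hat r^n\coloneqq\sum_{j=1}^m(-1)^{j+1}\binom mj\,r^{n-j}.
\]
For $m=0$, we have $\hat r^n=0$, and~\eqref{eq:scheme} is the scheme of~\cite{AltMU24}. For $m=2$, we have $\hat r^n=2r^{n-1}-r^{n-2}$. The feedback requires the storage of $m$ vectors but no additional solve.

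Since $r^n-\hat r^n=\delta^mr^n$, the accepted iterates satisfy, with $w^n\coloneqq\cD u^n+\cC p^n$,
\begin{equation}\label{eq:perturbed}
 \cA u^n-\cD^*p^n=f(t^n),\qquad \Xi_k(w^n)+\cB p^n=g(t^n)-\tfrac1\theta\,\delta^mr^n .
\end{equation}
Moreover, \eqref{eq:stop} and the Cauchy--Schwarz inequality give $\|r^n\|^2\le(2L+2C_d^2/c_a)\,\tol^2$. Therefore,
\begin{equation}\label{eq:rho}
 \|r^n\|_{\tau,*}\le c_c^{-1/2}\,\|r^n\|\le\rho\coloneqq\sqrt{2\omega+2L/c_c}\ \tol .
\end{equation}

Throughout, we assume $2L>\|\cS\|-c_c$. This includes all parameters admitted in \cite[Lem.~3.1]{AltMU24} and means that
\[
 \gamma\coloneqq\frac{\max\{L,\|\cS\|-L\}}{c_c+L}<1 .
\]
As in~\cite{StoBNR19}, we view the inner iteration as a Richardson iteration. Let $\cP\coloneqq\cC+L+\theta\cB$. The operator $\cK\coloneqq\cP^{-1}(L-\cS)$ is compact and self-adjoint on $\cQ$ with respect to the inner product $(p,q)_\cP\coloneqq\langle\cP p,q\rangle$. Its Rayleigh quotient shows that
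\begin{equation}\label{eq:specK}
 -\frac{\max\{0,\|\cS\|-L\}}{c_c+L}\le\cK\le\frac L{c_c+L},\qquad\text{so that}\quad\gamma_\tau\coloneqq\|\cK\|_\cP\le\gamma .
\end{equation}

\begin{lemma}\label{lem:contraction}
The inner iteration terminates. With $J=J_n$ and
\[
 y^n\coloneqq L(p^n-p^{n,0})-\cD(u^n-u^{n,0}),
\]
the following statements hold.
\begin{enumerate}
\item $\|r^n\|\lesssim\gamma_\tau^{\max\{J-2,0\}}\,\|y^n\|$.
\item If $J\ge3$, then $\tol\lesssim\gamma_\tau^{J-3}\,\|y^n\|$.
\item If $\cK\psi=\gamma_\tau\psi$, then $(r^n,\psi)=h_n\,(y^n,\psi)$ with $h_n\coloneqq\gamma_\tau^{J-1}\big/\sum_{i=0}^{J-1}\gamma_\tau^i$.
\end{enumerate}
\end{lemma}

\begin{proof}
We let the iteration run for all $i$. Subtracting consecutive instances of~\eqref{eq:scheme:a} gives $\cP\Delta_p^{n,i+1}=r^{n,i}$ for $i\ge1$. For $i\ge2$, equation~\eqref{eq:scheme:b} gives $\Delta_u^{n,i}=\cA^{-1}\cD^*\Delta_p^{n,i}$ and thus $r^{n,i}=(L-\cS)\Delta_p^{n,i}$. Consequently, $\Delta_p^{n,i}=\cK^{i-2}\Delta_p^{n,2}$ for $i\ge2$. For these $i$, the left-hand side of~\eqref{eq:stop} is $\lesssim\|\Delta_p^{n,i}\|_\cP^2$, so the iteration terminates. From $y^n=\sum_{i=1}^Jr^{n,i}$, we obtain
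\[
 \cP^{-1}y^n=\sum_{i=0}^{J-1}\cK^i\Delta_p^{n,2},\qquad \cP^{-1}r^n=\cK^{J-1}\Delta_p^{n,2}.
\]
Taking $\cP$-inner products with $\psi$ yields (iii). Since $\sum_{i=0}^{J-1}x^i\ge\frac{1-\gamma}{1+\gamma}$ for $|x|\le\gamma$, we also get $\|\Delta_p^{n,2}\|_\cP\lesssim\|y^n\|$. Now (i) follows from $r^n=y^n$ for $J=1$ and from $r^n=(L-\cS)\cK^{J-2}\Delta_p^{n,2}$ for $J\ge2$. Statement (ii) holds because~\eqref{eq:stop} fails for $i=J-1$.
\end{proof}

We now state the main result. The starting error is denoted by
\[
 E_0\coloneqq\sum_{\ell=0}^{k-1}\|p^\ell-p(t^\ell)\|_\cM .
\]

\begin{theorem}[convergence result]\label{th:convergence}
Let $k\in\{1,\dots,6\}$ and let Assumption~\ref{ass:reg} hold. For all $\tau,\tol>0$, arbitrary initial guesses, and $k\le n\le N$, the solution of~\eqref{eq:scheme}--\eqref{eq:stop} satisfies
\begin{multline*}
 \Big(\|u^n-u(t^n)\|_a^2+\|p^n-p(t^n)\|_c^2+\theta\,\|p^n-p(t^n)\|_b^2\Big)^{1/2}\\
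 \le C_k\Big(\eul^{-\beta t^n/T_*}E_0+\tau^kR^n+\Gamma_m^n\,\sqrt{\omega+L/c_c}\ \tol\Big),
\end{multline*}
where
\[
 R^n\coloneqq\Big(\int_0^{t^n}\eul^{-\beta(t^n-t)/T_*}\|w^{(k+1)}(t)\|_{b,*}^2\dd t\Big)^{1/2},\qquad
 \Gamma_m^n\coloneqq\begin{cases}\min\{t^n,T_*\}/\tau,&m=0,\\ 1+\ln n,&m=1,\\ 2^m,&m\ge2.\end{cases}
\]
The constants $C_k$ and $\beta$ depend on $k$ only.
\end{theorem}

\begin{proof}
Let $e^n\coloneqq p^n-p(t^n)$ for $n\ge k$ and $e^n\coloneqq0$ for $n<k$. For $n\ge k$, the mechanics equations give
\[
 u^n-u(t^n)=\cA^{-1}\cD^*e^n,\qquad w^n-w(t^n)=\cM e^n .
\]
Hence, the left-hand side of the assertion equals $\|e^n\|_\tau$. We subtract~\eqref{eq:ellpar} from~\eqref{eq:perturbed} and multiply by $\theta$. For $n\ge k$, this leads to
\begin{equation}\label{eq:err}
 \frac1{\xi_0}\sum_{\ell=0}^k\xi_\ell\,\cM e^{n-\ell}+\theta\cB e^n=-s^n-\theta\varepsilon^n-\delta^mr^n,
\end{equation}
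where
\[
 s^n\coloneqq\frac1{\xi_0}\sum_{n-k<\ell\le k}\xi_\ell\,\cM\big(p^{n-\ell}-p(t^{n-\ell})\big)
\]
collects the starting errors. We have $s^n=0$ for $n\ge2k$ and $\|s^n\|_{\tau,*}\le C_kE_0$. After applying $\cN^{-1}$, the left-hand side of~\eqref{eq:err} is the convolution with the coefficients of $\Phi(\zeta,\cX)$. Since convolutions commute with $\delta$, we obtain $e^n=\bar e^n+\eta^n$ with
\begin{equation}\label{eq:split}
 \bar e^n\coloneqq-\sum_{j=k}^nG_{n-j}(\cX)\,\cN^{-1}(s^j+\theta\varepsilon^j),\qquad
 \eta^n\coloneqq-\sum_{j=k}^n(\delta^mG)_{n-j}(\cX)\,\cN^{-1}r^j .
\end{equation}
Here, $\bar e^n$ is the error of the fully coupled scheme and $\eta^n$ is the splitting error.

\emph{Starting errors.} On the spectrum of $\cX$, we have $1-x\ge\tau/T_*$. Thus, \eqref{eq:kernel} gives
\begin{equation}\label{eq:decay}
 \|G_i(\cX)\|_\tau\le C_k\,\eul^{-\beta t^i/T_*}.
\end{equation}
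As $\tau\le T_*$, the terms $s^j$ contribute at most $C_k\,\eul^{-\beta t^n/T_*}E_0$ to $\|\bar e^n\|_\tau$.

\emph{Truncation errors.} Let $\|q\|_\tau=1$. By~\eqref{eq:X}, the spectral theorem, and~\eqref{eq:kernel},
\[
 \sum_{i\ge0}\eul^{\beta t^i/T_*}\,\theta\,\|G_i(\cX)q\|_b^2
 \le C_k\sup_{0\le x\le1-\tau/T_*}(1-x)\sum_{i\ge0}\eul^{-\beta i(1-x)}\le C_k .
\]
Together with the Cauchy--Schwarz inequality and~\eqref{eq:trunc}, this shows
\[
 \Big|\sum_{j=k}^n\theta\,\langle\varepsilon^j,G_{n-j}(\cX)q\rangle\Big|
 \le C_k\Big(\sum_{j=k}^n\eul^{-\beta(t^n-t^j)/T_*}\,\theta\,\|\varepsilon^j\|_{b,*}^2\Big)^{1/2}\le C_k\,\tau^kR^n .
\]
Taking the supremum over $q$, we arrive at
\begin{equation}\label{eq:mono}
 \|\bar e^n\|_\tau\le C_k\big(\eul^{-\beta t^n/T_*}E_0+\tau^kR^n\big).
\end{equation}

\emph{Splitting errors.} By~\eqref{eq:rho}, we have
\[
 \|\eta^n\|_\tau\le\rho\sum_{i=0}^{n-k}\|\delta^mG_i(\cX)\|_\tau .
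\]
For $m=0$, the sum is at most $C_k\min\{n,T_*/\tau\}$ by~\eqref{eq:decay}. For $m=1$, it is at most $C_k(1+\ln n)$ by~\eqref{eq:kernel}. For $m\ge2$, we write $\delta^m=\delta^{m-2}\delta^2$ and use~\eqref{eq:kernel} to bound it by $2^{m-2}C_k\sum_{i\ge0}(i+1)^{-2}$. This completes the proof.
\end{proof}

For $E_0\lesssim\tau^k$, the error in $\cV\times\cH$ is therefore
\[
 O(\tau^k+\tol/\tau)\quad\text{for }m=0,\qquad O(\tau^k+\tol)\quad\text{for }m=2 .
\]
Both bounds are uniform in $T$ as long as $\|w^{(k+1)}\|_{b,*}$ stays bounded.

\begin{remark}
The proof uses the inner iteration only through~\eqref{eq:perturbed} and the bound $\|r^n\|_{\tau,*}\le\rho$. It therefore applies to any inner solver that ends with a mechanics solve, if $r^n$ denotes the remaining residual. The quantity $\|r^n\|_{\tau,*}$ is precisely the $\|\cdot\|_\tau$-distance of $p^n$ from the exact solution of step $n$. For $m=2$, the global splitting error is thus at most $C_k$ times the largest local one, whatever the material parameters are.
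\end{remark}

\begin{remark}[number of inner iterations]\label{rem:count}
Let $(u,p)\in C^1([0,T],\cV\times\cH)$ and $E_0\lesssim\tau^k$, and use the previous time step as initial guess. If $m\ge2$, or if $m=0$ and $\tol\lesssim\tau^2$, then Theorem~\ref{th:convergence} gives $\|y^n\|\lesssim\tau+\tol$. By Lemma~\ref{lem:contraction}\,(ii),
\[
 J_n\le C+\frac{\ln(1+\tau/\tol)}{|\ln\gamma|}.
\]
For the tolerances $\tau^{k+3/2}$, $\tau^{k+1}$, and $\tau^k$, the leading term is $k+\frac12$, $k$, and $k-1$ times $|\ln\tau|/|\ln\gamma|$, respectively.
\end{remark}

\section{Sharpness of the Error Bounds}\label{sec:lower}

In this section, we consider Biot's equations, i.e., the forms~\eqref{eq:forms} with $c_c=1/M$. As suggested in~\cite{AltMU24}, the initial guess is $(u^{n,0},p^{n,0})=(u^{n-1},p^{n-1})$. We assume
\[
 L>\tfrac12\,\|\cS\|,\qquad\text{so that}\qquad\gamma=\frac L{c_c+L}.
\]
Since $a(v,v)\ge(\lambda+2\mu)\|\nabla\cdot v\|^2$ on $\cV$, we have $\|\cS\|\le\alpha^2/(\lambda+2\mu)$. The usual choices $L=\alpha^2/K_{\rm dr}$ and $L=\alpha^2/(2K_{\rm dr})$, with the drained bulk modulus $K_{\rm dr}<\lambda+2\mu$, are thus covered.

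The idea is that the defect is dominated by the slowest mode of the inner iteration. This mode is almost constant in space, so the defects of successive steps cannot cancel. Let $\chi\coloneqq|\Omega|^{-1/2}$ be the normalized constant function. The divergence theorem gives $\cD^*\chi=0$ and hence $\cS\chi=0$. Moreover, the divergence maps $\cV$ onto the functions in $\cH$ with mean zero \cite[Ch.~I, Cor.~2.4]{GirR86}. The resulting inf-sup condition reads
\begin{equation}\label{eq:infsup}
 \|q-(q,\chi)\chi\|^2\lesssim(\cS q,q)\qquad\text{for all }q\in\cH .
\end{equation}

\begin{lemma}\label{lem:mode}
For small $\tau$, there is a $\psi_\tau\in\cQ$ with $\cK\psi_\tau=\gamma_\tau\psi_\tau$ and $\|\psi_\tau\|=1$ such that, as $\tau\to0$,
\[
 \gamma_\tau\to\gamma,\qquad\|\psi_\tau-\chi\|\to0,\qquad\theta\,\|\psi_\tau\|_b^2\to0,\qquad\|\theta\cB\psi_\tau\|\to0 .
\]
\end{lemma}

\begin{proof}
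For fixed $0\ne q\in\cQ$, the Rayleigh quotient of $\cK$ tends to
\[
 \frac{((L-\cS)q,q)}{(c_c+L)\,\|q\|^2}\qquad\text{as }\tau\to0 .
\]
This limit is arbitrarily close to $\gamma$ if $q$ is close to $\chi$ in $\cH$. By the density of $\cQ$ in $\cH$ and~\eqref{eq:specK}, the largest eigenvalue of $\cK$ tends to $\gamma$. The lower bound in~\eqref{eq:specK} is strictly larger than $-\gamma$, so this eigenvalue equals $\gamma_\tau$ for small $\tau$. Let $\psi_\tau$ be an eigenfunction with $\|\psi_\tau\|=1$ and $(\psi_\tau,\chi)\ge0$. Then
\begin{equation}\label{eq:eig}
 (L-\cS)\psi_\tau=\gamma_\tau\big((c_c+L)\psi_\tau+\theta\cB\psi_\tau\big).
\end{equation}
Testing with $\psi_\tau$ yields
\[
 (\cS\psi_\tau,\psi_\tau)+\gamma_\tau\theta\,\|\psi_\tau\|_b^2=L-\gamma_\tau(c_c+L)\to0 .
\]
With~\eqref{eq:infsup}, we conclude that $\psi_\tau\to\chi$ in $\cH$. The last claim now follows from~\eqref{eq:eig}.
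\end{proof}

\begin{lemma}\label{lem:step}
For all $A_0,A_1>0$, there exist $\varphi\in C_c^\infty(\Omega)$ and $c_*,\tau_0>0$ such that, for $\tau\le\tau_0$ and any $\tol>0$,
\[
 (y^n,\chi)\ge A_0\tau\quad\text{and}\quad\|y^n\|\le A_1\tau
 \qquad\Longrightarrow\qquad(r^n,\varphi)\ge c_*\min\{\tol,\tau\}.
\]
\end{lemma}

\begin{proof}
For small $\tau$, Lemma~\ref{lem:mode} gives $\gamma_\tau\ge\gamma/2$ and $(y^n,\psi_\tau)\ge A_0\tau/2$. With $J=J_n$, parts (iii) and (i) of Lemma~\ref{lem:contraction} yield
\[
 (r^n,\psi_\tau)\ge\tfrac12(1-\gamma)A_0\,\gamma_\tau^J\,\tau,\qquad\|r^n\|\le CA_1\,\gamma_\tau^J\,\tau .
\]
Choose $\varphi$ so close to $\chi$ in $\cH$, and $\tau_0$ so small, that $CA_1\|\varphi-\psi_\tau\|\le\frac14(1-\gamma)A_0$ for $\tau\le\tau_0$. Then $(r^n,\varphi)\ge\frac14(1-\gamma)A_0\gamma_\tau^J\tau$. Finally, $\gamma_\tau^J\tau\gtrsim\tau$ if $J\le2$, and $\gamma_\tau^J\tau\gtrsim\tol$ if $J\ge3$ by Lemma~\ref{lem:contraction}\,(ii).
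\end{proof}

\begin{theorem}[lower bounds]\label{th:lower}
In the setting of this section, let $k\in\{1,\dots,6\}$, let Assumption~\ref{ass:reg} hold, and let $(u,p)\in C^1([0,T],\cV\times\cH)$ and $E_0\lesssim\tau^k$. Assume that $t\mapsto\int_\Omega p(t)\dd x$ is not constant, and set
\[
 E\coloneqq\max_{k\le n\le N}\|p^n-p(t^n)\| .
\]
Then there are $c_0,C,\epsilon_0,\tau_0>0$ such that the following statements hold.
\begin{enumerate}
\item If $m=0$, $\tau\le\tau_0$, and $\tol\le\epsilon_0\tau$, then
\[
 E\ge c_0\,\frac{\tol}\tau-C\tau^k .
\]
\item If $m=0$ and $\tol$ is an arbitrary positive function of $\tau$, then, as $\tau\to0$,
\[
 E=O(\tau^k)\qquad\text{if and only if}\qquad\tol=O(\tau^{k+1}).
\]
\item Let $m\ge0$ be arbitrary, $E_0=0$, and $\int_\Omega\dot p(0)\dd x\ne0$. If $\tau\le\tau_0$ and $\tol\le\epsilon_0\tau$, then
\[
 \|p^k-p(t^k)\|\ge c_0\,\tol-C\tau^k .
\]
\end{enumerate}
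\end{theorem}

\begin{proof}
Changing the sign of all data if necessary, we find $A_0>0$ and a compact interval $I\subset(0,T)$ of positive length on which $L(\dot p,\chi)\ge3A_0$. Let $\cI\coloneqq\{n:t^n\in I\}$. For small $\tau$, this set has at least $|I|/(2\tau)$ elements, all of which are $\ge2k$. For $n\in\cI$, we have
\begin{equation}\label{eq:y}
 y^n=\bar y^n+(L-\cS)\,\delta e^n,\qquad\bar y^n\coloneqq\int_{t^{n-1}}^{t^n}(L\dot p-\cD\dot u)\dd t .
\end{equation}
Here $\|\bar y^n\|\lesssim\tau$. Since $\cD^*\chi=0$, we also have $(\bar y^n,\chi)\ge2A_0\tau$ for small $\tau$.

Let $m=0$ and $\varphi\in C_c^\infty(\Omega)$. We test~\eqref{eq:err} with $\varphi$ and sum over $n\in\cI$. The first term telescopes because $\xi(1)=0$, and $b(e^n,\varphi)=(e^n,\cB\varphi)$ with $\cB\varphi\in\cH$. Using~\eqref{eq:trunc}, we obtain
\begin{equation}\label{eq:balance}
 \sum_{n\in\cI}(r^n,\varphi)\le C_\varphi\,(E+\tau^k).
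\end{equation}

(i) Let $\epsilon_0\le1$. We apply $\delta$ to~\eqref{eq:split} and expand in an orthonormal eigenbasis of $\cX$. The last bound in~\eqref{eq:kernel} and Young's convolution inequality give
\[
 \sum_{n=k}^N\|\delta e^n\|_\tau^2\lesssim\sum_{n=k}^N\|s^n+\theta\varepsilon^n+r^n\|_{\tau,*}^2\lesssim\tau^{2k}+\frac{\tol^2}\tau .
\]
In the second step, we used~\eqref{eq:rho}, \eqref{eq:trunc}, and $\theta^2\|\varepsilon^n\|_{\tau,*}^2\le\theta\|\varepsilon^n\|_{b,*}^2$. Call $n\in\cI$ \emph{good} if $\|(L-\cS)\delta e^n\|\le A_0\tau$. The number of remaining indices is $\lesssim1+\epsilon_0^2/\tau$. By~\eqref{eq:y}, Lemma~\ref{lem:step} applies to all good indices, with $\varphi$ and $c_*$ independent of $\epsilon_0$. For the others, we use $|(r^n,\varphi)|\lesssim\tol$. Hence,
\[
 \sum_{n\in\cI}(r^n,\varphi)\ge\Big(\frac{c_*|I|}{2\tau}-C-\frac{C\epsilon_0^2}\tau\Big)\tol\ge\frac{c_*|I|}4\,\frac\tol\tau
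\]
if $\epsilon_0$ and $\tau_0$ are small. Together with~\eqref{eq:balance}, this proves (i).

(ii) The condition is sufficient by Theorem~\ref{th:convergence}. Conversely, let $E=O(\tau^k)$. Then $\|y^n\|\lesssim\tau$ for $n\in\cI$ by~\eqref{eq:y}. We claim that also $(y^n,\chi)\gtrsim\tau$ for all $n\in\cI$ if $\tau$ is small. For $k\ge2$, this is immediate from~\eqref{eq:y}. For $k=1$, we test~\eqref{eq:err} with $\psi_\tau$ and use Lemma~\ref{lem:contraction}\,(iii), which gives
\[
 (\cM\delta e^n,\psi_\tau)+h_n\,(y^n,\psi_\tau)=-(e^n,\tau\cB\psi_\tau)-\tau\,\langle\varepsilon^n,\psi_\tau\rangle .
\]
By Lemma~\ref{lem:mode} and $\|\varepsilon^n\|_{b,*}\lesssim\tau^{1/2}$, the right-hand side is $o(\tau)$, uniformly in $n$. On the left, we may replace $\psi_\tau$ by $\chi$ with an error $o(\tau)$. Since $\cM\chi=c_c\chi$ and $L(\delta e^n,\chi)=(y^n-\bar y^n,\chi)$, we get
\[
 (c_c+Lh_n)\,(y^n,\chi)=c_c\,(\bar y^n,\chi)+o(\tau).
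\]
As $0<h_n\le1$, the claim follows. Lemma~\ref{lem:step} now applies to all $n\in\cI$, and~\eqref{eq:balance} gives $\min\{\tol/\tau,1\}\lesssim\tau^k$. For small $\tau$, this means $\tol\lesssim\tau^{k+1}$.

(iii) We may now assume $3A_0\coloneqq L(\dot p(0),\chi)>0$. For every $m$, equation~\eqref{eq:err} with $n=k$ reads
\[
 \cN e^k=-\theta\varepsilon^k-r^k .
\]
The integral in~\eqref{eq:trunc} tends to zero, so $\|e^k\|\lesssim o(\tau)+\epsilon_0\tau$. Since the starting values are exact, \eqref{eq:y} also holds for $n=k$. For small $\epsilon_0$ and $\tau_0$, Lemma~\ref{lem:step} thus yields
\[
 c_*\tol\le(r^k,\varphi)=-(e^k,\cM\varphi+\theta\cB\varphi)-\theta\,\langle\varepsilon^k,\varphi\rangle\lesssim\|e^k\|+\tau^k . \qedhere
\]
\end{proof}

Theorem~\ref{th:lower} applies, in particular, to the manufactured solution of \cite[Sect.~4]{AltMU24}. The exponent $3/2$ in~\eqref{eq:old} is thus not sharp. The correct exponent is $1$ without feedback and $0$ with feedback of order $m\ge2$.

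\section{Tolerances Independent of the Step Size}\label{sec:filter}

By Theorem~\ref{th:lower}\,(iii), the iterates themselves are in general no more accurate than $\tol$. With feedback, however, the splitting error is a high-order difference in time and can be reduced by averaging. For integers $W,\nu\ge1$, we define
\[
 (\cZ y)^n\coloneqq\frac1W\sum_{i=0}^{W-1}y^{n-i},\qquad\cF\coloneqq\id-(\id-\cZ^m)^\nu .
\]
The value $(\cF y)^n$ depends on $y^{n-n_W},\dots,y^n$, where $n_W\coloneqq\nu m(W-1)$. We assume $k+2n_W\le N$. For $k\le n<k+n_W$, we define $(\cF y)^n$ by the mirrored formula, in which $\cZ$ averages over $y^n,\dots,y^{n+W-1}$. The filter is a pure post-processing step and does not enter the time stepping.

\begin{theorem}\label{th:filter}
In addition to the assumptions of Theorem~\ref{th:convergence}, let $m\ge2$ and $(u,p)\in C^\nu([0,T],\cV\times\cH)$. Then, for $k\le n\le N$,
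\[
 \|(\cF u)^n-u(t^n)\|_\cV+\|(\cF p)^n-p(t^n)\|\lesssim E_0+\tau^k+(W\tau)^\nu+\frac\tol{W^{m-1}}
\]
with a constant that is also independent of $W$.
\end{theorem}

\begin{proof}
Let first $n\ge k+n_W$. The operator $\cZ^m$ is a convolution with nonnegative weights $z_i$, $0\le i\le m(W-1)$, which sum to one. Because of
\[
 1-\sum_iz_i\zeta^i=(1-\zeta)\sum_iz_i\,(1+\zeta+\dots+\zeta^{i-1}),
\]
the operator $\id-\cZ^m$ is the product of $\delta$ and a convolution of $\ell^1$-norm at most $mW$. Therefore, $\cF$ reproduces the nodal values of the exact solution up to an error $\lesssim(W\tau)^\nu$.

The displacement error is $\cA^{-1}\cD^*e^n$, so it remains to estimate $\cF\bar e$ and $\cF\eta$, with $\bar e$ and $\eta$ from~\eqref{eq:split}. The weights of $\cF$ have $\ell^1$-norm at most $1+2^\nu$. Hence, \eqref{eq:mono} gives $\|(\cF\bar e)^n\|_\tau\lesssim E_0+\tau^k$. In view of
\[
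 \cF=\sum_{i=0}^{\nu-1}(\id-\cZ^m)^i\,\cZ^m,
\]
it now suffices to bound $\cZ^m\eta$. With $\delta_Wy^n\coloneqq y^n-y^{n-W}$, we have $\cZ\delta=W^{-1}\delta_W$. Thus, for all $j\le N$,
\[
 \|(\cZ^m\eta)^j\|_\tau\le\frac\rho{W^m}\sum_{i\ge0}\|\delta_W^mG_i(\cX)\|_\tau\le\frac{2^{m-2}\rho}{W^m}\sum_{i\ge0}\|\delta_W^2G_i(\cX)\|_\tau .
\]
By~\eqref{eq:kernel}, each term of the last sum is at most $C_k$. For $i\ge4W$, the identity
\[
 \delta_W^2G_i=\sum_{\ell,\ell'=0}^{W-1}\delta^2G_{i-\ell-\ell'}
\]
and~\eqref{eq:kernel} give the better bound $C_kW^2/i^2$. The sum is therefore at most $C_kW$, which proves $\|(\cF\eta)^n\|_\tau\lesssim W^{1-m}\,\tol$.

The mirrored version of $\cZ^m$ is $\cZ^m$ shifted by $m(W-1)$ indices. The same argument thus covers $k\le n<k+n_W$.
\end{proof}

\begin{corollary}\label{cor:fixed}
Let $(u,p)\in C^{k+1}([0,T],\cV\times\cH)$, let Assumption~\ref{ass:reg} hold, and let $E_0\lesssim\tau^k$. Choose
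\[
 m=k^2+k+1,\qquad\nu=k+1,\qquad W=\big\lceil\tau^{-1/(k+1)}\big\rceil .
\]
Then, for every fixed $\tol>0$, the filtered solution converges with order $k$ as $\tau\to0$. If the previous time step serves as initial guess, then $J_n$ is bounded independently of $\tau$ and $n$.
\end{corollary}

\begin{proof}
We have $(W\tau)^\nu\lesssim\tau^k$, $W^{1-m}\le\tau^k$, and $n_W\tau\to0$. The assertions follow from Theorem~\ref{th:filter} and Remark~\ref{rem:count}.
\end{proof}

For smoother solutions, a lower feedback order suffices, e.g., $m=k+2$ together with $\nu=k(k+1)$ and $W=\lceil\tau^{-k/(k+1)}\rceil$. Since the constants grow at least exponentially in $m$ and $\nu$, Corollary~\ref{cor:fixed} is an asymptotic statement. The variant intended for computations is $m=2$ with $\tol\approx\tau^k$, which needs no filter.

\section{Conclusions}

For the fixed-stress \BDF-$k$ scheme with $k\le6$, the tolerance $\tol=O(\tau^{k+1})$ is sufficient for order $k$. For Biot's equations with a time-dependent mean pressure, it is also necessary. Feeding back two iteration defects stops their accumulation and leads to the optimal error bound $\tau^k+\tol$. A feedback of higher order and a filter remove the need to decrease the tolerance at all. The analysis is restricted to linear problems with symmetric forms and constant step sizes. We do not claim that the logarithm for $m=1$ is sharp, and a numerical study remains to be done.

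\end{document}
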